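# Multi-level syllogistic with Cartesian product or powerset: decidability, complexity, and the undecidable combinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-level syllogistic with singleton (MLSS) is the quantifier-free language of membership, equality, Boolean operations and singletons. We prove that it remains decidable when the Kuratowski Cartesian product and a finiteness predicate are added, and that this extension is NEXPTIME-complete. The same holds for the extension by powerset, unordered product and finiteness. In contrast, the Kuratowski product together with any one of powerset, unordered product and unary union is undecidable. All results hold over arbitrary sets and over hereditarily finite sets.

## 1. Introduction

The terms of MLSS are built from variables by $\emptyset,\cup,\cap,\setminus,\{\cdot\}$. Its formulas are propositional combinations of statements $s\in t$ and $s=t$. Stevens [1] verified in Isabelle/HOL that the tableau procedure of Cantone and Zarba [2] decides MLSS over the hereditarily finite (HF) sets. We extend this decidability theorem to larger languages. Our proofs are not machine-checked.

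Write $(a,b)=\{\{a\},\{a,b\}\}$ and
$$y\times z=\{(a,b):a\in y,\ b\in z\},\qquad y\otimes z=\{\{a,b\}:a\in y,\ b\in z\},$$
and let $\mathcal P$ denote powerset. For $\Omega\subseteq\{\times,\otimes,\mathcal P\}$, let MLSS$[\Omega]$ be MLSS extended by the operators in $\Omega$ and the predicate $\mathrm{Fin}(t)$, "$t$ is finite". We work in ZFC. *Ordinary*, *finite* and *HF* satisfiability ask for a satisfying assignment of arbitrary, finite and hereditarily finite sets, respectively.

### Previous results

* MLSS is decidable [3] and NP-complete [4].
* MLSS with powerset is decidable [5, 6], also with $\mathrm{Fin}$ [7]. I know of no earlier elementary time bound for these languages.
* Decidability with Cartesian product is a long-standing problem. The best results are due to Cantone and Ursino and concern Boolean set theory, which has **neither membership nor singleton**. They decided its extension by $\otimes$ [8]. They recently proved that each of its extensions by $\otimes$ and by $\times$ is NEXPTIME-complete, for all three kinds of satisfiability [9, Theorem 1.1].
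* A 2019 preprint [10] announces decidability with membership and $\otimes$, but the later article [8] describes the cases with membership as open. A sorted variant with product is decidable [11].
* The undecidability results I know for quantifier-free languages with products use an additional counting device, such as cardinality comparison [12, 13].

### New results

**Theorem 1.** Let $\Omega$ be $\{\times\}$, $\{\otimes\}$, $\{\mathcal P\}$ or $\{\otimes,\mathcal P\}$. Ordinary, finite and HF satisfiability for MLSS$[\Omega]$ are NEXPTIME-complete. For formulas of length $N$ they are decidable in nondeterministic time $2^{O(N^2)}$. Finite and HF satisfiability coincide.

**Theorem 2.** Consider conjunctions of equations and disequations between terms built from $\cup,\cap,\setminus,\times$ and any one of $\otimes,\mathcal P,\bigcup$. Ordinary, finite and HF satisfiability are undecidable for these conjunctions.

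Together the theorems classify MLSS$[\Omega]$ for every nonempty $\Omega$. The lower bounds for $\times$ and $\otimes$ in Theorem 1 are those of [9]. The upper bounds, the lower bound for $\mathcal P$, and Theorem 2 are proved here.

For the upper bounds we extract a small certificate from a model. The idea of following one argument of each term and redirecting the others to low representatives comes from work on negative set constraints and DAG automata [14, 15]. Ordering types to guarantee finiteness is also used in [8, 9].

Membership creates a further difficulty. A variable whose value is a pair is constrained both through its components and through its elements. These elements may again be pairs, to unbounded depth. Sections 4.1 and 5 deal with this.

## 2. Certificates

We treat two cases together: **case P**, with $\otimes$ and $\mathcal P$, and **case ×**.

### 2.1 Systems

A *system* $\Phi$ on a set $X$ of $n\ge1$ variables is a conjunction of literals
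$$x=y\cup z,\quad x=y\setminus z,\quad x=\{y\},\quad \mathrm{Fin}(x),\quad\neg\mathrm{Fin}(x),$$
together with literals $x=y\otimes z$ and $x=\mathcal P(y)$ in case P, or $x=y\times z$ in case ×. A *solution* is an injective satisfying assignment.

Given a formula, rewrite $s\in t$ as $\{s\}\cup t=t$, express $\emptyset$ and $\cap$ by difference, and introduce a variable for each subterm. Guess which variables are equal and which are finite, check that the guess makes the formula true, and identify equal variables. This reduces satisfiability nondeterministically to solving a system with $n=O(N)$. All our operators preserve finiteness, so for finite satisfiability we declare every variable finite.

### 2.2 Types

We use atoms (urelements) as an auxiliary device; they can be simulated in ZFC. *Pair* means Kuratowski pair, and a *doubleton* has exactly two elements.

In case P, every set is a *compound*, and its *parts* are its elements. In case ×, the compounds are the pairs, and their parts are their components. Nothing else has parts.

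A *type* $r$ consists of a set $c(r)\subseteq X$ of *colours*, a *level* $\ell(r)\in\{0,\dots,n\}$, and optionally a *name* in $X$. There are $T=(n+1)^22^n\ge 8$ types. We write $\tau(a)$ for the type given to $a$, and speak of the colours, level and name of $a$. We call $a$ *coloured* if it has at least one colour.

Suppose the parts of $a$ have types. A type $r$ *fits* $a$ if no part has level above $\ell(r)$ and, for each equation in $\Phi$, the following holds.

| Equation | $x\in c(r)$ if and only if |
|---|---|
| $x=y\cup z$ | $y\in c(r)$ or $z\in c(r)$ |
| $x=y\setminus z$ | $y\in c(r)$ and $z\notin c(r)$ |
| $x=\{y\}$ | $r$ has name $y$ |
| $x=y\times z$ | $a=(u,v)$ with $u$ of colour $y$ and $v$ of colour $z$ |
| $x=y\otimes z$ | $a=\{u,v\}$ with $u$ of colour $y$ and $v$ of colour $z$ |
| $x=\mathcal P(y)$ | $a$ is a set all of whose elements have colour $y$ |

The *profile* of a compound $a$ is $(\{\tau(u):u\in a\},\min(|a|,3))$ in case P. In case × it is the ordered pair of the types of its components. Whether $r$ fits a compound depends only on the profile. All non-compounds are fitted by the same types.

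A *context* over a finite set $A$ is a map $v\mapsto b[v]$ of the following form:

* in case P, $b[v]=b\cup\{v\}$ with $b\subseteq A$;
* in case ×, $b[v]$ is $(v,e)$, $(e,v)$ or $(v,v)$, with $e\in A$.

A compound with exactly one part outside $A$ is $b[v]$ for a unique context $b$ and a unique $v\notin A$.

The *labels* over $A$ are these contexts and, in case ×, two extra symbols $*_1,*_2$. Here $*_i[v]$ denotes a fresh atom, different for different $(i,v)$. We say that $r$ *fits* $b[p]$ if it fits $b[v]$ for $v\notin A$ of type $p$.

### 2.3 Definition of a certificate

A certificate has three components.

1. A finite set $D$ of typed *nodes*, closed under parts. Each node is an atom or a hereditarily finite set over atoms. It is encoded by the membership graph of the transitive closure of $D$. Let $D_x$ be the set of nodes of colour $x$.

2. A map $\mu$ from types to $\{0,\dots,2T\}$. A type is *free* if $\mu>0$ and *unbounded* if $\mu>T$. For a compound $a$, let $\mu(a)$ be the largest $\mu$-value of the types of its parts, or $0$ if there are none.

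3. A *generator*. This is a finite directed multigraph whose vertices carry unbounded types. Some vertices are nodes, called *seeds*, and no seed is a part of a node. Edges carry labels over the set of non-seed nodes. Edges leaving the same vertex have different labels. If an edge labelled $b$ leads from type $p$ to type $r$, then $r$ fits $b[p]$.

We require the following.

**(C1)** For each $x$, exactly one node $d_x$ has name $x$. Its type fits $D_x$, and its level exceeds the levels of all members of $D_x$. The sets $D_x$ are pairwise distinct. One of the following holds:

* $d_x=D_x$, and no free type has colour $x$;
* $d_x$ is an atom, $|D_x|\ge3$, and $D_x\notin D$.

**(C2)** The type of each unnamed node fits that node. If a node $u$ lies in the transitive closure of a node $d$, then $\ell(u)\le\ell(d)$. In case P, all atoms in $D$ are named. In case ×, all sets in the transitive closure of $D$ have at most two elements.

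**(C3)** Each free type is unnamed and is carried by at least three nodes. Let $a$ be a compound whose parts are coloured nodes, and suppose $a\notin D$ or $\mu(a)>0$. Then some type $r$ fits $a$ and satisfies one of:

* $\mu(r)>\mu(a)$;
* $\mu(r)=\mu(a)>T$, and $a$ has at most two parts.

**(C4)** For each unbounded type, infinitely many walks in the generator lead from a seed to a vertex of that type. If $\Phi$ contains $\mathrm{Fin}(x)$, no unbounded type has colour $x$. If it contains $\neg\mathrm{Fin}(x)$, some unbounded type has colour $x$.

**Proposition 3.**

(a) A certificate of length $L\ge T$ can be checked in time $L^{O(n)}$ in case P and $L^{O(1)}$ in case ×.

(b) A system with a certificate has a solution. If it contains $\mathrm{Fin}(x)$ for every $x$, it has an HF solution.

(c) A system with a solution has a certificate of length $2^{O(n)}$ in case P and $2^{O(n^2)}$ in case ×.

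This proposition gives all of Theorem 1 except hardness.

*Proof of (a).* Condition (C4) is a question about reachable cycles. Everything else is plainly polynomial, except (C3) in case P.

For $|a|\ge3$, the existence of a suitable $r$ depends only on the colours common to all elements of $a$, their largest level, and $\mu(a)$. These data are attained by some $a_0\subseteq a$ with $3\le|a_0|\le n+2$, and hence by all sets between $a_0$ and $a$.

Suppose $a$ violates (C3) and $a_0$ does not. Then $a_0\in D$ and $a\notin D$. Adding elements to $a_0$ one at a time gives a violating set $d\cup\{d'\}$ with $d,d'\in D$. So it suffices to test sets of this form and sets of size at most $n+2$. ∎

## 3. From a certificate to a solution

We prove Proposition 3(b) by enlarging $D$ to a set $U$ of typed *objects*. Every new object will have a free type.

**Generation.** For each nonempty walk from a seed $s$, with labels $b_1,\dots,b_k$, add the object $b_k[\cdots b_1[s]\cdots]$. Give it the type of the last vertex, which fits it. No seed is a part of a node and $D$ is closed under parts. By induction on $k$, these objects are therefore outside $D$ and pairwise distinct. Every unbounded type now has infinitely many objects.

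**Saturation.** To the profile of each compound covered by (C3), assign one type $r$ as in (C3). Perform stages $j=1,\dots,2T$. At stage $j$, repeatedly add every compound such that

* it is not yet an object, and its parts are coloured objects;
* its profile is assigned a type $r$ with $\mu(r)=j$.

Give it that type. There is one exception: if $d_x$ is an atom, do not add the set of all objects of colour $x$ present at the start of the stage.

A compound with at least three parts that is added at stage $j$ has all its parts present before that stage. So each stage closes after $\omega$ rounds. Let $U$ be the result, and let $E_x$ be the set of objects of colour $x$. If $d_x$ is not an atom, then $d_x=E_x$.

*If $d_x$ is an atom, then $E_x\notin U$, and the exception for $x$ excludes only $E_x$.* Only case P needs an argument. The set of objects of colour $x$ always has the profile of $D_x$, so it can be eligible at only one stage $j$. It has at least three elements, so $j>\mu(D_x)$. Thus it has stopped growing before stage $j$, and it is then excluded. Also, $E_x$ is not a node, because $E_x\cap D=D_x\notin D$. Nor was it produced by a walk: such an object is a finite set with an element of unbounded type, whereas $E_x$ contains all or none of the objects of each type.

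Put $\bar o=E_x$ if $o$ is the atom $d_x$, and $\bar o=o$ otherwise. Then $\tau(o)$ always fits $\bar o$. Moreover:

$$\text{every compound whose parts are coloured objects is }\bar o\text{ for some }o\in U.\tag{1}$$

To see this, let $a\notin D$ be such a compound. If no part has a free type, then all parts are nodes and (C3) covers $a$. Otherwise $a$ has the profile of a compound of nodes with positive $\mu$, because every free type has three nodes. In both cases the profile is assigned a type $r$ with $\mu(r)\ge\mu(a)$. So $a$ is present by the end of stage $\mu(r)$, unless the exception applies.

**Finiteness.** A new object whose type has $\mu=j\le T$ has only parts whose types have $\mu<j$. By induction on $j$, each such type has finitely many objects. Hence $E_x$ is finite exactly when no unbounded type has colour $x$.

**Collapse.** Take the membership graph on the transitive closure of $U$, and give each named atom $d_x$ the members of $E_x$ as elements. A named atom occurring in an object $o$ has level at most $\ell(o)$, by (C2) and the definition of fitting. Members of $E_x$ have level below $\ell(d_x)$. So levels of named atoms strictly decrease along descending paths, and the graph is well founded. Apart from unnamed atoms, distinct vertices have distinct sets of elements.

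Unnamed atoms occur only in case ×. Choose an integer $k\ge3$ different from every $|E_x|$, and let $\pi$ map these atoms to distinct $k$-element HF sets. On all other vertices, let $\pi(o)$ be the set of the $\pi$-values of the elements of $o$. Induction on the rank of $\pi(o)$ shows that $\pi$ is injective; cardinality separates the unnamed atoms from the other vertices.

Assign to $x$ the set $\pi(d_x)=\{\pi(o):o\in E_x\}$. The Boolean and singleton literals hold by fitting and injectivity. The literals for $\times,\otimes,\mathcal P$ hold by fitting and (1). The finiteness literals hold by (C4). If all variables are declared finite, every vertex has finitely many elements, so all values are in HF. ∎

## 4. From a solution to a certificate

Fix a solution $M$ and a limit ordinal $\theta$ with every $Mx\in V_\theta$. Give $a\in V_\theta$

* the colours $\{x:a\in Mx\}$;
* the level $|\{x:\operatorname{rk}Mx\le\operatorname{rk}a\}|$;
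* the name $x$ if $a=Mx$.

Then $\tau(a)$ fits $a$, level is monotone in rank, and the members of $Mx$ have smaller level than $Mx$. Write $[p]$ for the *class* of members of $V_\theta$ of type $p$. Each $Mx$ is a union of classes.

### 4.1 Sets whose elements must be remembered

In case P put $O=\emptyset$. In case ×, let $O$ be the least set that contains every $Mx$ with at most two elements and contains the elements of each pair in $O$.

A pair is *proper* if its components differ. The proper pairs are the sets $\{s,t\}$ with $s$ a singleton, $t$ a doubleton and $s\subset t$. The improper pairs are the sets $\{s\}$ with $s$ a singleton.

**Lemma 4.** The set $O$ is finite. Apart from at most $2n$ non-pairs, called *roots*, every non-pair in $O$ has the form $\{t\}$, where $t$ is a doubleton and each of $t$ and $\{t\}$ is an element of a proper pair in $O$.

*Proof.* Start from $u_0=Mx\in O$. While $u_i$ is a proper pair, write $u_i=\{s_{i+1},u_{i+1}\}$ with $s_{i+1}\subset u_{i+1}$. By foundation this stops at some $u_k$.

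For $1\le i<k$, the singleton $s_i\subset u_i$ is either the pair $\{s_{i+1}\}$ or the set $\{u_{i+1}\}$, which has the stated form. It remains to descend from $s_k$ (from $u_0$ if $k=0$) through improper pairs until a non-pair is reached. Take that non-pair as a root, together with $u_k$ if $k\ge1$. ∎

### 4.2 The base

Let $K=4T$. The *base* $B$ contains $K$ members of lowest rank from each class with more than $K+1$ members, and all members of the other classes. In case × it also contains the roots, their elements, and the parts of these elements. These are at most $14n\le2T$ further sets.

Let $S_0$ be $B$ together with, in case P, two members outside $B$ of each class not contained in $B$.

Call a compound *ground*, *light* or *heavy* according as it has zero, one, or at least two distinct parts outside $B$. In case P no $Mx$ is light. For light $a$, let $m(a)$ be its part outside $B$. Write $\mathrm{cl}(A)$ for the closure of $A$ under $m$. It is finite when $A$ is, since $m$ lowers rank.

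### 4.3 The generator

Let $I$ be the set of types with infinite classes. Define a graph on $I$. For a label $b$ over $B$, there is an edge $p\xrightarrow{b}r$ if at least one of the following holds:

* **(a)** $b$ is a context, and $b[v]\in[r]$ for infinitely many $v\in[p]$;
* **(b)** $r$ fits both $b[p]$ and $b'[p]$ for some other label $b'$ over $B$.

In both cases $r$ fits $b[p]$.

There is a finite set $Z$ such that every $a\notin Z$ of type $r\in I$ satisfies:

$$\begin{aligned}&\text{if }a=b[v]\text{ is light, then }\tau(v)\xrightarrow{b}r\text{ is an edge;}\\&\text{if }a\text{ is not light, then an edge of kind (b) enters }r.\end{aligned}\tag{2}$$

For light $a$, this holds because there are finitely many triples $(p,b,r)$. For non-compounds, use $*_1,*_2$. Only finitely many compounds have all their parts in $B$ or in finite classes. Any remaining heavy compound has a part $v\notin B$ with type in $I$, and another part outside $B$. Its parts other than $v$ can therefore be replaced by members of $B$ in at least two ways that preserve the profile.

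By (2), every vertex has an incoming edge. A *source* is a strongly connected component that no edge enters from outside. Every vertex of a source $C$ has an outgoing edge inside $C$. Write $[C]$ for the union of its classes.

**Lemma 5.** Let $r\notin C$ be reachable from a source $C$. Then some $p\in C$ has two outgoing edges with different labels, the first ending in $C$ and the second ending at a vertex from which $r$ is reachable.

*Proof.* Call an edge useful if it starts in $C$ and $r$ is reachable from its end. All edges inside $C$ are useful. If the lemma fails, all useful edges from each $p\in C$ have one label $b_p$, so none is of kind (b).

Put $f(v)=b_{\tau(v)}[v]$ for $v\in[C]$. By (2), every member of $[C]\setminus Z$ is $f(v)$ for some $v\in[C]$ of smaller rank. So $[C]$ is covered by finitely many sequences $z,f(z),f^2(z),\dots$, each continued only while it stays in $[C]$. Hence only finitely many $v\in[C]$ have $f(v)\notin[C]$. But some useful edge leaves $C$, and it is of kind (a). This is a contradiction. ∎

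For each source $C$ choose a seed
$$s_C\in[C]\setminus\mathrm{cl}(S_0\cup O\cup Z).$$
Take a nonempty closed walk in $C$, of length $O(T^2)$, that starts at $\tau(s_C)$ and visits all of $C$. For each $r\notin C$ reachable from $C$, let it traverse the first edge of Lemma 5 at a step reserved for $r$.

Lay this walk out as a directed cycle with first vertex $s_C$. At the start of the step reserved for $r$, attach a path that copies a shortest walk to $r$ beginning with the second edge. The disjoint union of these graphs has $O(T^3)$ vertices. It satisfies (C4) if the unbounded types are those in $I$.

Let $S$ be $S_0$ together with the seeds, and put
$$W=O\cup\mathrm{cl}(S).$$
Then $|S|\le T(K+5)$. Parts of pairs in $O$ lie in $O\cup B$, so $W$ is closed under $m$. Since $\mathrm{cl}(S)$ is a union of $|S|$ chains, it has at most $|S|$ members that are not light.

By (2), the $m$-chain from $s_C$ stays in $[C]$ until it meets $Z$. By the choice of the seeds it follows that

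$$\text{no seed is }m(a)\text{ for a light }a\in W.\tag{3}$$

### 4.4 Open sets and spare compounds

In case P nothing is *open*. In case ×, the open sets form the least subset of $W$ that includes $O$ and contains every ground or light pair in $W$ whose elements are open.

Open sets have at most two elements. Open non-pairs lie in $O$, and elements of open pairs are open. By Lemma 4, every element of an open set is open or in $B$. The same therefore holds for every part of an open pair.

**Lemma 6.** Every set $a$ is an element of at most $w=4n+2$ open doubletons.

*Proof.* An open doubleton is a root or a proper pair. If $a$ is not a singleton, it lies in at most two proper pairs. If $a=\{a'\}$, each open proper pair containing it is $\{a,t\}$, where $t$ is an open doubleton containing $a'$. Iterate this along $a,a',\dots$ until a non-singleton is reached. These sets are distinct, so each root is counted at most twice. ∎

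**Lemma 7.** For every heavy $a$ there are more than $|S|$ ground compounds $a'\notin O$ such that:

* $a'$ has the profile of $a$;
* each part of $a'$ has rank at most that of some part of $a$;
* in case ×, if $a'=(u',v')$, then $\{u',v'\}$ is not open.

*Proof.* Let $u\ne v$ be parts of $a$ outside $B$.

In case P, take $\min(3,|a\cap[p]|)$ members of $B\cap[p]$ for each type $p$. For $p\in\{\tau(u),\tau(v)\}$ choose them arbitrarily, and otherwise take those of lowest rank. This gives at least $\binom K2=8T^2-2T$ choices.

In case ×, choose each component among the $K$ lowest base members of the required class. By Lemma 6, at most $K(w+1)\le KT$ choices are forbidden, leaving at least $12T^2$. These pairs have a non-open element, so they are not in $O$.

Both counts exceed $4T^2+5T\ge|S|$. ∎

### 4.5 Shortening light chains

Call $v\in W$ *essential* if it is in $S$, is open, is not light, or equals $m(a)$ for two different $a\in W$. The $m$-preimages of a non-open set are non-open, so they lie in $\mathrm{cl}(S)$. Hence at most $3|S|$ essential sets are non-open.

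Every inessential member of $W$ has exactly one $m$-preimage in $W$. These members therefore form disjoint chains
$$v_1=m(e),\quad v_2=m(v_1),\quad\dots,\quad v_k,$$
with $e$ and $m(v_k)$ essential.

For each chain start at $a=e$. Let $m'(a)$ be the last member of the chain with the type of $m(a)$. Keep that member, move to it, and repeat until $v_k$ is reached. At most $T$ members of the chain are kept.

Let $D_0$ consist of the essential and the kept sets. For light $a\in D_0$ with $m'(a)$ not yet defined, put $m'(a)=m(a)$. The set $D_0$ has at most $3|S|(T+1)=O(T^3)$ non-open members.

For every $v\in D_0\setminus B$ there is $v^*\in W\setminus B$ of the same type such that

$$\{a\in W:m(a)=v^*\}=\{a\in D_0:m'(a)=v\}.\tag{4}$$

If $v$ is essential, take $v^*=v$. Otherwise $v=m'(a)$ for a unique $a$, and we take $v^*=m(a)$.

Define $g(a)$ for compounds $a\in D_0$ as follows.

* If $a$ is ground or open, let $g(a)=a$.
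* If $a=b[v]$ is light, let $g(a)=b[m'(a)]$. For open $a$ this agrees with the first clause.
* If $a$ is heavy and neither open nor named, let $g(a)$ be a compound from Lemma 7. Choose these values distinct and outside $W$.

The last choice is possible because $\mathrm{cl}(S)$ has at most $|S|$ ground and heavy members altogether. The map $g$ is undefined only on named heavy sets in case P and on non-pairs in case ×. It preserves profiles, and it is injective by (4). The parts of $g(a)$ lie in $D_0$, and each has rank at most that of some part of $a$.

### 4.6 The nodes

We define a membership graph $\Gamma$.

In case P, its vertices are the members of $D_0$. Named heavy sets become atoms. Every other vertex $a$ has the elements of $g(a)$.

In case ×, an open vertex keeps its elements, and a non-open non-pair becomes an atom. A non-open pair $a$ with $g(a)=(u,v)$ gets as elements the vertices representing $\{u\}$ and $\{u,v\}$. An open set represents itself. A non-open set among these is represented by one new *auxiliary* vertex, which has the elements of that set and is distinct from all members of $D_0$.

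Every non-open pair $a$ has an auxiliary element:

* If $a$ is heavy, this follows from Lemma 7.
* If $a$ is ground or light with $g(a)=a$, it would otherwise be open.
* In the remaining case $m'(a)$ is inessential, so it is not an element of an open set.

Open and auxiliary vertices have no auxiliary elements. Since $g$ is injective, distinct non-atomic vertices therefore have distinct sets of elements. In both cases, the rank of the original set decreases along every edge. So the Mostowski collapse $a\mapsto\hat a$ is an isomorphism from $\Gamma$ onto a finite transitive set with atoms.

Put $D=\{\hat a:a\in D_0\}$ and $\tau(\hat a)=\tau(a)$. Where $g(a)$ is defined, $\hat a$ is $g(a)$ with each part $u$ replaced by $\hat u$.

In case × we must check that an open non-pair $a$ remains a non-pair. If $a$ is not a root, its only element is an open doubleton, so this is clear. If $a$ is a root, each of its elements is atomic in $\Gamma$, open, or a ground pair. If one is atomic, $\hat a$ is not a pair. Otherwise $\Gamma$ represents true membership for two steps below $a$, so $\hat a$ being a pair would make $a$ a pair.

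Thus $D$ is closed under parts and the type of each unnamed node fits it. The level condition follows from the decrease of ranks. This proves (C2).

For (C1), the base contains at least $\min(3,|[p]|)$ members of every class. So the sets $D_x$ are distinct and $\tau(Mx)$ fits $D_x$. If $d_x=\widehat{Mx}$ is not an atom, then $Mx\subseteq B$ and $d_x=D_x$. The definition below then makes no type of colour $x$ free. If $d_x$ is an atom, then $|D_x|\ge3$, which in case × gives $D_x\notin D$. In case P, the set $Mx\cap D_0$ has two members outside $B$, unlike every value of $g$, so again $D_x\notin D$.

The seeds are essential and lie outside $O\cup B$. By (3), none is a part of a value of $g$. So the graph of Section 4.3, transported by the collapse, is a generator.

### 4.7 The map μ

Declare $p$ free if $[p]\not\subseteq W$. A free type is unnamed and has at least $K$ nodes. Put $\mu(p)=0$ for the other types.

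Order the free types $p\notin I$ by the largest rank in $[p]\setminus W$, and number them within $1,\dots,T$.

For $p\in I$, let $\lambda(p)$ be the least ordinal exceeding the ranks of all but finitely many members of $[p]$. Order these types by $\lambda$, and number them within $T+1,\dots,2T$. In both numberings, ties receive equal values. Now (C4) holds.

For (C3), let $a$ be a compound with coloured parts in $D_0$.

**Suppose $\mu(a)>0$.** Let $p$ be the type of a part attaining this value. Choose a context $b$ over $B$ such that $b[v]$ has the profile of $a$ for all $v\in[p]\setminus B$.

* Let $p\notin I$. Take $v\in[p]\setminus W$ of largest rank. Then $b[v]$ lies outside $W$ and has larger rank. Its type $r$ satisfies $\mu(r)>\mu(p)$.
* Let $p\in I$, and let $a$ have at most two parts. All but finitely many of the sets $b[v]$ have types in $I$. Among these types choose $r$ with largest $\lambda$. All but finitely many $b[v]$, and hence all but finitely many $v$, have rank below $\lambda(r)$. So $\mu(r)\ge\mu(p)$.
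* Let $p\in I$, and let $a$ have at least three parts. We are in case P, and $[p]\subseteq Mx$ for some $x$. The infinitely many sets $b\cup([p]\setminus\{v\})$, for $v\in[p]\setminus B$, lie in $V_\theta$. They have the profile of $a$ and rank at least $\lambda(p)$. Infinitely many share a type $r$, and then $\lambda(r)>\lambda(p)$.

**Suppose $\mu(a)=0$** and the corresponding compound of nodes is not in $D$. Then $a$ is not a value of $g$. It suffices to find a compound outside $W$ with the same profile, since its type is free and fits $a$.

* If $a$ is ground, take $a$ itself.
* If $a=b[v]$ is light, take $b[v^*]$, which is outside $W$ by (4).
* If $a$ is heavy, use Lemma 7.

We have constructed a certificate. In case P it has $O(T^3)$ nodes, which proves Proposition 3(c). In case ×, the graph $\Gamma$ has $O(T^3)$ non-open vertices. It remains to reduce the number of open ones.

## 5. Shortening the open part

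We are in case ×. We divide the open sets into small blocks, show that most blocks lie in a few chains, and shorten those chains.

### 5.1 Special sets

An *entry* is an open set $m(a)$ with $a\in W$ light and non-open. An $m$-chain that reaches an open set stays among open sets. So there are at most $|S|$ entries.

**Fact A.** An open set $v$ that is neither in $S$ nor an entry is an element of an open set. If $v$ is a doubleton, it is an element of an open proper pair.

If $v\in O$, the first claim follows from the definition of $O$, since all $Mx$ lie in $S$. Otherwise $v=m(a)$ for an open pair $a$, so $v$ belongs to an open element of $a$. The open set containing $v$ is not a root, as $v\notin B$. Lemma 4 now gives the second claim.

A *fork* is a doubleton that is an element of two open proper pairs. Sending each open proper pair to its doubleton element makes the open doubletons a forest. By Fact A, at most $2|S|$ of its vertices have no preimage. So there are at most $2|S|$ forks.

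Call the members of $S$, the entries and the forks *special*. There are at most $4|S|$ special sets.

**Fact B.** If an open vertex $v$ is an element, in $\Gamma$, of a non-open vertex, then $v$ or an element of $v$ is special.

Indeed, for some non-open pair $a$, the set $v$ is a part of $g(a)$ or a nonempty set of such parts. Those parts are open or in $B$. An open part of $g(a)$ outside $B$ is an entry.

### 5.2 Blocks

For an open singleton $s$, its *block* is
$$\beta(s)=\{s\}\cup\{t:\{s,t\}\text{ is an open proper pair}\}.$$
A block has at most $w+1$ members. Every open set lies in at most two blocks, and every non-special open set lies in exactly one.

*Mark* a block if it contains a special set, an element of an open special set, or a set with a special element. By Lemma 6, $O(n|S|)$ blocks are marked.

Let $\beta=\{s,t_1,\dots,t_k\}$ be unmarked, with $s=\{a\}$ and $t_i=\{a,e_i\}$. No member is a root. So each $t_i$ is a proper pair, and $a$ is an open singleton or doubleton.

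* If $a$ is a singleton, then $\bigcup\beta\subseteq\beta(a)$.
* If $a$ is a doubleton, then $k\ge1$ by Lemma 4, and $k\le1$ because $a$ is not a fork. Then $\bigcup\beta\subseteq\beta(e_1)$.

Thus $\bigcup\beta$ lies in one block, the *successor* of $\beta$. Its members are non-special, so it meets no other block. Send $s$ to the singleton in $\bigcup\beta$, and each $t_i$ to its doubleton element. This is a rank-decreasing bijection $\beta\to\bigcup\beta$. In particular, the successor graph is acyclic.

Call a block $\gamma$ *regular* if

1. it is unmarked;
2. it is disjoint from $\bigcup\beta$ for every marked $\beta$;
3. it is the successor of exactly one block.

Only $O(n^2|S|)$ blocks fail condition 1 or 2. Suppose $\gamma$ satisfies both. By Fact B and condition 1, any vertex with an element in $\gamma$ is open and non-special. By condition 2 its block is unmarked, so it is a predecessor of $\gamma$. By Fact A, every member of $\gamma$ is an element of such a vertex.

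Hence only $O(n^2|S|)$ blocks have no predecessor. The successor graph is a forest, so the same bound holds for blocks with several predecessors. There are therefore $O(n^2|S|)$ irregular blocks, and the regular blocks form at most that many maximal chains $\gamma_1,\dots,\gamma_k$.

In each chain, for $1\le i<k$, we have $\gamma_{i+1}=\bigcup\gamma_i$ and:

**(T)** Members of $\gamma_i$ have all their elements in $\gamma_{i+1}$. No other vertex has an element in $\gamma_{i+1}$. There is a rank-decreasing bijection $\gamma_i\to\gamma_{i+1}$.

### 5.3 Cutting a chain

Number the members of the blocks compatibly with these bijections. The *window* at $i$ records, in this numbering, the types in $\gamma_i$ and $\gamma_{i+1}$ and the membership relation between the two blocks. There are at most
$$T^{2(w+1)}\,2^{(w+1)^2}=2^{O(n^2)}$$
possible windows in a chain.

Suppose the windows at $i$ and $j$ agree, where $2\le i<j<k$. Delete $\gamma_{i+1},\dots,\gamma_j$. Give each member of $\gamma_i$ the elements of the corresponding member of $\gamma_j$. We show that the collapse of the new graph is again a certificate.

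By (T), distinct non-atomic vertices still have distinct sets of elements, and the original ranks still decrease along edges. The first two steps below a surviving vertex change only for vertices in $\gamma_{i-1}\cup\gamma_i$. For $\gamma_{i-1}$ they are isomorphic to the old ones, types included. For $\gamma_i$ they are those of the corresponding vertex of $\gamma_j$, which has the same type. So closure under parts and (C2) are preserved.

Members of $S$ survive and keep their elements. Every part of a new node was a part of an old node or lies in $\gamma_{j+1}$, so it is not a seed. Thus (C1), (C4) and the generator are preserved, as are the three nodes of each free type.

For the rest of (C3), let $u,v$ be surviving nodes. The profile of $(u,v)$ occurred before the cut, which settles the case $\mu((u,v))>0$. Suppose that $(u,v)$ is not a node after the cut. It suffices to find a pair of old nodes with the same profile that was not an old node.

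If $(u,v)$ was not an old node, we are done. Otherwise it lay in one of $\gamma_{i-1},\dots,\gamma_j$. Its components survive, so it lay in $\gamma_{j-1}$ or $\gamma_j$. It did not lie in $\gamma_j$, for then the corresponding member of $\gamma_i$ would now be $(u,v)$. Hence $u,v\in\gamma_{j+1}$.

Let $u',v'$ be the corresponding members of $\gamma_{i+1}$. They have the same types as $u,v$. If $(u',v')$ had been an old node, it would lie in $\gamma_{i-1}$ by (T), and would now be $(u,v)$. So $(u',v')$ is the required pair.

The shortened chain again satisfies (T), and the other chains are unaffected. Repeat until every chain has length $2^{O(n^2)}$. The whole certificate then has length $2^{O(n^2)}$. This completes the proof of Proposition 3. ∎

## 6. Hardness

Let $Q(y)$ be $\mathcal P(y)$, $y\otimes y$ or $\bigcup(y\times y)$, according to the operators available. The last two are equal. Put
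$$y\star z=Q(y\cup z)\setminus\bigl(Q(y\setminus z)\cup Q(z\setminus y)\bigr).$$
This consists of the members of $Q(y\cup z)$ that meet both $y$ and $z$. In particular,

$$\{u,v\}\in y\star z\iff\{u,v\}\in y\otimes z.\tag{5}$$

If $\Omega$ contains $\times$ or $\otimes$, NEXPTIME-hardness follows from [9, Theorem 1.1]. For $\Omega=\{\mathcal P\}$ we adapt the reduction of [9]. It starts from the NEXPTIME-complete problem of tiling a $2^k\times2^k$ square, with $k$ in unary, given adjacency relations and a corner tile.

Require $e_1,\dots,e_{2k}$ to be distinct, and let $e=\{e_1\}\cup\dots\cup\{e_{2k}\}$. The members of $G=\mathcal P(e)$ encode the grid positions in binary. The positions whose bit $i$ is $0$ or $1$ form the sets
$$G_i^0=\mathcal P(e\setminus\{e_i\}),\qquad G_i^1=G\setminus G_i^0.$$
Partition $G$ into sets $N_t$, one for each tile, and require $\emptyset$ to lie in the set of the corner tile.

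Consider a coordinate, a bit $j$ of that coordinate, and tiles $t,t'$ that may not be consecutive in its direction. Let $Y$ consist of the positions in $N_t$ with bit $j$ equal to $0$ and all lower bits of that coordinate equal to $1$. Let $Y'$ consist of the positions in $N_{t'}$ with the opposite values at these bits. Require
$$Y\star Y'\subseteq\bigcup_i(G_i^0\star G_i^1),$$
where $i$ ranges over the remaining bits of both coordinates.

This says exactly that no member of $Y$ agrees with a member of $Y'$ on all remaining bits. The formula has polynomial size. Every model gives a tiling, and every tiling gives an HF model. Theorem 1 follows. ∎

## 7. Undecidability

The *subdivision* of a sequence $v_0,\dots,v_k$ is
$$\{v_0\},\ \{v_0,v_1\},\ \{v_1\},\ \dots,\ \{v_{k-1},v_k\},\ \{v_k\}.$$
The sets formed by two consecutive members of the subdivision are exactly the Kuratowski pairs $(v_i,v_{i+1})$ and $(v_{i+1},v_i)$. We use repeated subdivision to lay out a computation. Computing on rows that double in length is familiar from tilings of the hyperbolic plane [16].

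Consider deterministic Turing machines started on a blank one-way infinite tape, which make at least one move and never leave the tape on the left. The accepting and the rejecting machines are recursively inseparable. So it suffices to construct a formula that has an HF model if the machine accepts, and no model if it rejects.

**An automaton for one move.** Write configurations between end markers $\vdash$ and $\dashv$, with the state attached to the scanned cell. Allow a padding symbol $\#$ between letters, and number positions from $0$.

Let $u$ be a padded non-halting configuration of odd length with $\#$ at every odd position. Obtain $u'$ by changing the last $\#$ to a blank and then making one move, ignoring the remaining padding. The words $u$ and $u'$ have equal length, and a finite automaton reading them in parallel recognises these pairs.

Let its states record the parity of the position. Let them also carry a flag, guessed initially and constant along a run, that says whether $u'$ is an accepting configuration. Remove transitions that occur in no successful run.

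Each transition $p$ has letters $\mathrm{in}(p)$ and $\mathrm{out}(p)$, is even or odd, and is flagged or unflagged. Write $p\prec q$ if $q$ starts where $p$ ends. Then $p$ and $q$ have opposite parity and the same flag. A sequence $p_0\prec\dots\prec p_k$ whose input begins with $\vdash$ and ends with $\dashv$ is a successful run.

Fix a successful run $q_0,\dots,q_4$ with input $\vdash\#\,h\,\#\dashv$, where $h$ is a blank cell carrying the initial state.

**The formula.** Use variables $A_0,\dots,A_4$, a variable $N_p$ for each transition, and a variable $L_{pq}$ for each $p\prec q$. Abbreviate
$$N=\bigcup_pN_p,\qquad F_{pq}=(N\star N)\star L_{pq}.$$
All indexed unions are finite, and $\emptyset$ and $\subseteq$ are expressible by difference and equations. Require:

1. The $N_p$ are pairwise disjoint, and $L_{pq}\subseteq N_p\star N_q$.
2. $\emptyset\ne A_i\subseteq N_{q_i}$ for $i\le4$, and $A_i\star A_{i+1}\subseteq L_{q_iq_{i+1}}$ for $i<4$.
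3. For all unflagged $p\prec q$,
$$\begin{aligned}
L_{pq}&\subseteq\bigcup\{N_o:o\text{ odd}\},\\
(N_p\times N_q)\cap F_{pq}&\subseteq\bigcup\{L_{p'o}:p'\text{ even},\ \mathrm{in}(p')=\mathrm{out}(p)\},\\
(N_q\times N_p)\cap F_{pq}&\subseteq\bigcup\{L_{oq'}:q'\text{ even},\ \mathrm{in}(q')=\mathrm{out}(q)\}.
\end{aligned}$$

**If the machine rejects, there is no model.** In a model, call $v_0,\dots,v_k$ a *row* if there is a successful run $p_0,\dots,p_k$ with $v_i\in N_{p_i}$ and $\{v_i,v_{i+1}\}\in L_{p_ip_{i+1}}$. Condition 2 provides a row for the first move.

Let $v\in N_p$ and $v'\in N_q$ be consecutive in an unflagged row, and put $e=\{v,v'\}$. By condition 3, $e\in N_o$ for an odd $o$. By (5), both $(v,v')=\{\{v\},e\}$ and $(v',v)=\{e,\{v'\}\}$ lie in $F_{pq}$. Conditions 1 and 3 therefore give even transitions $p',q'$ with
$$\{v\}\in N_{p'},\quad\{v'\}\in N_{q'},\quad\{\{v\},e\}\in L_{p'o},\quad\{e,\{v'\}\}\in L_{oq'},$$
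where $\mathrm{in}(p')=\mathrm{out}(p)$ and $\mathrm{in}(q')=\mathrm{out}(q)$.

So the subdivision is a row. Its input is the previous output with $\#$ inserted between consecutive letters. If the machine rejects, none of these rows is flagged, and we reach a row whose input is a halting configuration. No successful run has such an input.

**If the machine accepts, there is an HF model.** Take distinct HF sets $v_0,\dots,v_4$ of equal rank, and put $A_i=\{v_i\}$. Subdivide repeatedly to obtain one sequence for each move. Subdivision raises every rank by one, so all sets in these sequences are distinct.

Label each sequence by a successful run for its move, starting with $q_0,\dots,q_4$. The input of each later run is the previous output with $\#$ inserted between consecutive letters. Only the last run is flagged. Let $N_p$ consist of the sets labelled $p$. Let $L_{pq}$ consist of the doubletons $\{v,v'\}$ where $v$, labelled $p$, immediately precedes $v'$, labelled $q$.

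Conditions 1 and 2 and the first inclusion of condition 3 are immediate. A member of $(N_p\times N_q)\cap F_{pq}$ is a pair $(v,v')$ with an element in $L_{pq}$. That element is a doubleton, so it is $\{v,v'\}$. Since $p\ne q$, the set $v$ immediately precedes $v'$. Hence $(v,v')$ joins $\{v\}$ to $\{v,v'\}$ in the next sequence, as the second inclusion requires. The third inclusion is symmetric. This proves Theorem 2. ∎

## References

1. L. Stevens. Towards a verified tableau prover for a quantifier-free fragment of set theory. arXiv:2209.14133.
2. D. Cantone, C. G. Zarba. A new fast tableau-based decision procedure for an unquantified fragment of set theory. LNCS 1761, 2000.
3. A. Ferro, E. G. Omodeo, J. T. Schwartz. Decision procedures for elementary sublanguages of set theory I. *Comm. Pure Appl. Math.* 33, 1980.
4. D. Cantone, E. G. Omodeo, A. Policriti. The automation of syllogistic II. *J. Automated Reasoning* 6, 1990.
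5. D. Cantone. Decision procedures for elementary sublanguages of set theory X. *J. Automated Reasoning* 7, 1991.
6. D. Cantone, E. G. Omodeo, P. Ursino. Formative processes with applications to the decision problem in set theory I. *Information and Computation* 172, 2002.
7. D. Cantone, P. Ursino. Formative processes with applications to the decision problem in set theory II. arXiv:math/0411227.
8. D. Cantone, P. Ursino. Decidability of the satisfiability problem for Boolean set theory with the unordered Cartesian product operator. *ACM Trans. Comput. Logic*, 2024.
9. D. Cantone, P. Ursino. Cartesian products in Boolean set theory: NEXPTIME-completeness of satisfiability. arXiv:2611.38720, 2026.
10. *A tenth Hilbert problem-like result: the decidability of MLS with unordered Cartesian product.* arXiv:1902.10511.
11. *Solving set constraints with comprehensions and bounded quantifiers.* arXiv:2508.08496.
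12. D. Cantone, V. Cutello, A. Policriti. Set-theoretic reductions of Hilbert's tenth problem. CSL 1989.
13. D. Cantone, E. G. Omodeo, M. Panettiere. From Hilbert's 10th problem to slim, undecidable fragments of set theory. ICTCS 2020.
14. W. Charatonik, L. Pacholski. Negative set constraints with equality. LICS 1994.
15. W. Charatonik. Automata on DAG representations of finite trees. Technical report, Max-Planck-Institut für Informatik, 1999.
16. R. M. Robinson. Undecidable tiling problems in the hyperbolic plane. *Invent. Math.* 44, 1978.
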